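\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Diff{\textup{Diff}}
\newcommand\del{\partial}
\newcommand\Sq{\mathrm{Sq}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The derivative of a plumbing commutator:\\ A direct computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Crowley, Schick and Steimle that the derivative map
$$d_* \colon \pi_5\Diff_\del(D^{11}) \to \pi_{16}SO_{11}$$
does not vanish on the plumbing class $\sigma(\xi,\xi)$, where $\xi$ generates $\pi_8SO_6$.

This class is represented by a commutator, and the chain rule shows that its derivative is the Samelson square of $\xi$. A formula of Bott and a calculation with Steenrod squares, both of which we include, show that this square is non-zero. Exotic spheres play no part in the argument.
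\end{abstract}

\section{Introduction}

Differentiating a diffeomorphism of the $k$-disk which is the identity near the boundary gives a map $d\colon \Diff_\del(D^k)\to\Omega^kGL_k^+(\R)\simeq\Omega^kSO_k$, and hence homomorphisms
\[ d_*\colon \pi_i\Diff_\del(D^k)\to\pi_{i+k}SO_k. \]
A conjecture of Burghelea and Lashof \cite[p.~40]{B-L} amounts to the vanishing of $d_*$ for $i<k-3$. Crowley, Schick and Steimle \cite{C-S-S} found a counterexample in the image of the pairing
\[ \sigma\colon \pi_pSO_{q-a}\otimes\pi_qSO_{p-b}\to\pi_{a+b+1}\Diff_\del(D^{p+q-a-b-1}) \]
of Antonelli, Burghelea and Kahn \cite[Proposition 1.2.4]{A-B-K}.

The proof in \cite{C-S-S} interprets the derivative as the normal bundle of a homotopy $17$-sphere in $S^{28}$. It identifies the class of this sphere in $\mathrm{coker}(J_{17})$ using Wall's classification of highly connected manifolds and a theorem of Burklund and Senger \cite{B-S}, and it concludes with Toda's calculation of the unstable $17$-stem. In this note we avoid all of these steps by differentiating the formula which defines $\sigma$.

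Let $\del\colon\pi_{17}S^{11}\to\pi_{16}SO_{11}$ be the boundary map of the fibration $SO_{11}\to SO_{12}\to S^{11}$. We write $\nu$ for a generator of $\pi_8S^5\cong\pi_3^s\cong\Z/24$ and for its suspensions, and $\nu^2\in\pi_{17}S^{11}$ for the composite $\nu\circ\nu$. The following is \cite[Theorem 1.1]{C-S-S}, together with the value of the derivative.

\begin{theorem}\label{thm:main}
For every generator $\xi$ of $\pi_8SO_6\cong\Z/24$, the class $\sigma(\xi,\xi)\in\pi_5\Diff_\del(D^{11})$ satisfies
\[ d_*\sigma(\xi,\xi)=\pm\del(\nu^2)\neq0\in\pi_{16}SO_{11}. \]
\end{theorem}

Since we obtain the value directly, we also recover \cite[Corollary 1.2]{C-S-S} without using Antonelli's results on normal bundles.

\begin{corollary}\label{cor:main}
The vector bundle $(\nu^2)^*TS^{11}$ over $S^{17}$ is non-trivial, but its underlying piecewise linear $\R^{11}$-bundle is trivial.
\end{corollary}

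The new step is Lemma \ref{lem:chain}, which expresses the derivative as a Samelson product. Its proof deforms the derivatives of the two factors of a commutator separately. Casals, Keating and Smith \cite[\S 2]{C-K-S} used this device, with a different deformation, to make such commutators almost complex. The shape of the answer was predicted in \cite[Conjecture 3.1]{C-S-S}, to which we return in Section \ref{s:cr}. The rest of the argument is classical homotopy theory, and its deepest input is Bott periodicity.

\section{Proofs}\label{s:proofs}

We use compactly supported representatives throughout. A map from $\R^n$ to a topological group which equals the identity $I$ outside a compact set represents an element of $\pi_n$, and pointwise products represent sums.

We begin with the construction of $\sigma(\xi,\xi)$ \cite[\S 1.2]{A-B-K}; see also \cite[\S 2]{C-K-S}. Write points of $\R^8$ as $x=(x',x'')\in\R^6\times\R^2$, and let $SO_6$ act on $x'$. Let $B\subset\R^8$ be the closed ball of radius $1/2$ about the first basis vector $e$, and represent $\xi$ by a smooth map $\alpha\colon\R^8\to SO_6$ supported in $B$. Define diffeomorphisms of $\R^8\times\R^8$ by
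\[ F(x,y)=(x,\alpha(x)y),\qquad G(x,y)=(\alpha(y)x,y),\qquad K=FGF^{-1}G^{-1}. \]
They preserve $|x|$ and $|y|$. As $F$ is the identity for $|x|>2$ and $G$ is the identity for $|y|>2$, the commutator $K$ has compact support.

All three maps also preserve the five parameters $(|(x',y')|,x'',y'')$, whose level sets, for $(x',y')\neq0$, are round $11$-spheres. We puncture these spheres by removing
\[ L=\{(x,y) : x'\in(-\infty,0]\,e,\ y'=0\}. \]
This set is disjoint from $B\times\R^8$ and $\R^8\times B$, and so from the supports of $F$, $G$ and $K$. Stereographic projection of the punctured spheres gives coordinates
\[ U:=\R^{16}\setminus L\;\cong\;\bigl((0,\infty)\times\R^4\bigr)\times\R^{11}, \]
in which $K$ is a compactly supported $5$-parameter family of diffeomorphisms of $\R^{11}$. This family represents $\sigma(\xi,\xi)$.%
\footnote{Other conventions for orientations and commutators change the sign of this class or replace $\xi$ by the generator $-\xi$. Neither affects Theorem \ref{thm:main}.}

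Regard $SO_6$ as a subgroup of $SO_{11}$ in the standard way. The Samelson square $\langle\xi,\xi\rangle\in\pi_{16}SO_{11}$ is then the class of the map
\[ (x,y)\mapsto[\alpha(x),\alpha(y)]=\alpha(x)\alpha(y)\alpha(x)^{-1}\alpha(y)^{-1}. \]

\begin{lemma}\label{lem:chain}
We have $d_*\sigma(\xi,\xi)=\pm\langle\xi,\xi\rangle$.
\end{lemma}

The other two lemmas are known, and we prove them to keep the account self-contained. The first is a case of Bott's formula for Samelson products \cite{B}. In it, $h\colon\pi_8SO_6\to\pi_8S^5$ is induced by evaluation at $e$, and $*$ denotes the join.

\begin{lemma}\label{lem:bott}
We have $\langle\xi,\xi\rangle=\pm\del\bigl(h(\xi)*h(\xi)\bigr)$.
\end{lemma}

The second belongs to the metastable homotopy theory of Stiefel manifolds (compare \cite{H-M}). Our proof adapts Adem's method for showing that $\nu^2\ne0$ \cite{Ad}.

\begin{lemma}\label{lem:nu}
The class $\nu^2\in\pi_{17}S^{11}$ does not lift to $SO_{12}$. Equivalently, $\del(\nu^2)\neq0$.
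\end{lemma}

To deduce Theorem \ref{thm:main}, consider the exact sequence
\[ \pi_8SO_6\xrightarrow{~h~}\pi_8S^5\longrightarrow\pi_7SO_5\cong\pi_7Sp_2\cong\Z. \]
The middle group is finite, so $h$ is onto and we may take $\nu=h(\xi)$. (The class $\nu^2$ lies in the stable range, where it is killed by $2$ by graded commutativity, so it is the same for all generators $\nu$.) The join $\nu*\nu$ factors as $S^8*S^8\to S^8*S^5\to S^5*S^5$, and up to sign both maps are suspensions of $\nu$. The three lemmas therefore give $d_*\sigma(\xi,\xi)=\pm\del(\nu^2)\neq0$.

For Corollary \ref{cor:main}, note that $\del(\nu^2)$ is the clutching class of $(\nu^2)^*TS^{11}$. As in \cite{C-S-S}, we use that smoothing theory identifies $d_*$ with the boundary map $\pi_{17}PL_{11}/O_{11}\to\pi_{16}SO_{11}$ \cite{B-L}. Hence every class in its image vanishes in $\pi_{16}SPL_{11}$.

We now prove the lemmas.

\begin{proof}[Proof of Lemma \ref{lem:chain}]
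Let $dF,dG,dK\colon U\to GL_{11}^+(\R)$ be the derivatives in the $\R^{11}$-direction. They equal $I$ near $L$, and we extend them by $I$ to $\R^{16}$. The collapse map from $S^{16}$ to the one-point compactification of $U$ has degree $\pm1$, so the extended map $dK$ represents $\pm d_*\sigma(\xi,\xi)$. So does $dK\circ GF$, since $GF$ is a diffeomorphism of $\R^{16}$. By the chain rule applied to $K\circ GF=FG$, this last map is
\begin{equation}\label{eq:chain}
 z=(x,y)\;\longmapsto\; P(Gz)\,Q(z)\,P(z)^{-1}\,Q(Fz)^{-1},
\end{equation}
with $P=dF$ and $Q=dG$.

Now keep $F$ and $G$ fixed, and let $P,Q\colon\R^{16}\to GL_{11}^+(\R)$ be any continuous maps with
\begin{equation}\label{eq:support}
 P(x,y)=I\ \text{ for } x\notin B,\qquad Q(x,y)=I\ \text{ for } y\notin B.
\end{equation}
If $|x|>2$, then $P(Gz)=P(z)=I$ and $Fz=z$, so \eqref{eq:chain} takes the value $I$. The same holds if $|y|>2$. Hence we may deform $P$ and $Q$, subject to \eqref{eq:support}, without changing the class of \eqref{eq:chain}.

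First deform $P=dF$ to $dF(x,0)$ through the maps $dF(x,ty)$, $t\in[0,1]$. For $x\in B$, the point $(x,0)\in U$ is fixed by $F$. The $11$-sphere through it has tangent space $(x')^\perp\oplus\R^6$, on which the derivative of $F$ is $\mathrm{Id}\oplus\alpha(x)$. As $B$ is contractible, we can choose a basis of $(x')^\perp$ continuously in $x\in B$, with either orientation. Therefore
\[ dF(x,0)=T(x)\,\alpha(x)\,T(x)^{-1} \]
for a continuous map $T\colon B\to GL_{11}^+(\R)$. Since $\alpha=I$ on $\del B$, a homotopy from $T$ to the constant map $I$ deforms $P$ further, subject to \eqref{eq:support}, to $P(x,y)=\alpha(x)$. The same argument at the fixed points $(0,y)$ of $G$ deforms $Q$ to $Q(x,y)=\alpha(y)$.

Put $j(x,y)=\alpha(\alpha(y)x)\,\alpha(x)^{-1}$, which equals $I$ if $|x|>2$ or $|y|>2$. The map \eqref{eq:chain} has now become
\begin{equation}\label{eq:three}
 \alpha(\alpha(y)x)\,\alpha(y)\,\alpha(x)^{-1}\,\alpha(\alpha(x)y)^{-1}
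 \;=\; j(x,y)\cdot[\alpha(x),\alpha(y)]\cdot j(y,x)^{-1}.
\end{equation}
Each of the three factors on the right has compact support. Interchanging $x$ and $y$ preserves the orientation of $\R^8\times\R^8$, so the product represents $[j]+\langle\xi,\xi\rangle-[j]=\langle\xi,\xi\rangle$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bott}]
Let $E$ be the rank $6$ bundle over $S^9=D_+\cup D_-$ clutched by $\xi$. In the trivialisation over $D_+$, the constant section $e$ over $D_-$ has boundary values $h(\xi)\colon S^8\to S^5$. Extend it radially to a section $s$ of $E$ which vanishes only at the centre of $D_+$. The section $(s,s)$ of $E\times E$ has no zeros on
\[ W=(S^9\times S^9)\setminus\mathrm{int}(D_+\times D_+). \]
Let $V\to W$ be its orthogonal complement, a bundle of rank $11$. We compute the clutching class of $V$ over $\del W=S^8*S^8=S^{17}$ in two ways.

Over $\del W$ the bundle $E\times E$ is trivialised, and the normalised section is the join $h(\xi)*h(\xi)\colon S^{17}\to S^{11}$. So $V|_{\del W}$ is the pull-back of $TS^{11}$ along this map, and its clutching class is $\pm\del(h(\xi)*h(\xi))$.

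On the other hand, $W$ deformation retracts to $S^9\vee S^9$, with the centre of $D_-$ as base point. The inclusion of $\del W$ becomes the attaching map of the top cell of $S^9\times S^9$, which is the Whitehead product of the two spheres. Over each sphere we have $V\cong(E\oplus\R^6)/\R(s,e)\cong E\oplus\R^5$. So $V|_{\del W}$ is classified by the Whitehead square of $[E\oplus\R^5]\in\pi_9BSO_{11}$. Up to sign, the isomorphism $\pi_{*+1}BSO_{11}\cong\pi_*SO_{11}$ takes Whitehead products to Samelson products \cite[X.7]{Wh}, so the clutching class is also $\pm\langle\xi,\xi\rangle$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nu}]
We use two standard consequences of Bott periodicity.
\begin{itemize}
\item[(a)] Every element of $\pi_{17}SO$ has the form $g\circ\eta^2$ with $g\in\pi_{15}SO$, where $\eta$ generates $\pi_1^s$ \cite[Lemma 2]{Ke}.
\item[(b)] Every vector bundle over $S^{16}$ has $w_{16}=0$ \cite[Theorem 1]{M}.
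\end{itemize}
Cohomology has coefficients in $\Z/2$. The Stiefel manifold $X=SO_{19}/SO_{11}$ has $22$-skeleton $\R P^{18}/\R P^{10}$, with bottom cell $i\colon S^{11}=SO_{12}/SO_{11}\to X$ \cite[Chapter IV]{S-E}. In degrees below $22$ its reduced cohomology thus has a basis $u_{11},\dots,u_{18}$, and $\Sq^ru_n=\binom nr u_{n+r}$.

Suppose that $\nu^2$ lifts to $SO_{12}$. Apply (a) to the image of the lift in the stable group $\pi_{17}SO_{19}$, and project to $X$. This gives $i\circ\nu\circ\nu=\bar g\circ\eta^2$, where $\bar g\in\pi_{15}X$ is the image of some $g\in\pi_{15}SO_{19}$. Hence $(i\circ\nu)\vee\bar g$ extends to a map
\[ f\colon C=(S^{14}\vee S^{15})\cup_{(\nu,-\eta^2)}e^{18}\longrightarrow X. \]

We claim that $f$ is zero on reduced cohomology. It kills $u_{14}=\Sq^1u_{13}$ and $u_{18}=\Sq^1u_{17}$, because $H^{13}C=H^{17}C=0$. The class $u_{15}$ is pulled back from the bottom class of $SO_{19}/SO_{15}$. By the description of Stiefel--Whitney classes as obstructions, $\bar g^*u_{15}$ therefore corresponds to $w_{16}$ of the bundle clutched by $g$, which vanishes by (b). This proves the claim, and so the mapping cone $Y$ of $f$ has exact sequences
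\[ 0\to\widetilde H^{n-1}C\xrightarrow{~\delta~}\widetilde H^nY\longrightarrow\widetilde H^nX\to0. \]
In particular $H^nY\cong H^nX$ for $n=17,18$. Choose lifts $v_{11},v_{15}\in H^*Y$ of $u_{11},u_{15}$.

Recall that $\Sq^4$ detects $\nu$. As $Y$ contains $S^{11}\cup_\nu e^{15}$, we have $\Sq^4v_{11}\ne0$. But $\Sq^4u_{11}=0$, so $\Sq^4v_{11}=\delta c$ for the generator $c$ of $H^{14}C$. Also $\Sq^4c\neq0$, since $C/S^{15}=S^{14}\cup_\nu e^{18}$. Thus $\Sq^4\Sq^4v_{11}=\delta\Sq^4c\neq0$. The Adem relations give
\[ \Sq^4\Sq^4=\Sq^7\Sq^1+\Sq^6\Sq^2=\Sq^2(\Sq^6+\Sq^4\Sq^2), \]
so $\Sq^2$ is non-zero on $H^{17}Y$.

However, in $X$ we have $\Sq^2u_{15}=u_{17}$ and $\Sq^2\Sq^1u_{15}=\Sq^2u_{16}=0$. It follows that $\Sq^2v_{15}$ generates $H^{17}Y$ and that $\Sq^2\Sq^1v_{15}=0$. Then $\Sq^2\Sq^2v_{15}=\Sq^1\Sq^2\Sq^1v_{15}=0$, so $\Sq^2$ is zero on $H^{17}Y$. This contradiction proves the lemma.
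\end{proof}

\section{Concluding remarks}\label{s:cr}

We end with two comments on the scope of the argument. Neither is used above.

\medskip\noindent\textbf{1.}
The particular dimensions matter in Lemmas \ref{lem:chain} and \ref{lem:bott} only for the cancellation after \eqref{eq:three}. Let $\alpha$ and $\beta$ represent $\xi_1\in\pi_pSO_{q-a}$ and $\xi_2\in\pi_qSO_{p-b}$, where $q-a\ge2$ and $p-b\geq2$, and put $k=p+q-a-b-1$. With $G(x,y)=(\beta(y)x,y)$, the same deformation shows that $\pm d_*\sigma(\xi_1,\xi_2)$ is represented by
\[ \bigl(\alpha(\beta(y)x)\,\alpha(x)^{-1}\bigr)\cdot[\alpha(x),\beta(y)]\cdot\bigl(\beta(\alpha(x)y)\,\beta(y)^{-1}\bigr)^{-1}. \]
The class $J(\xi_2)\in\pi_{p+q}S^p$ is given by the family $y\mapsto\beta(y)\in\Omega^pS^p$, translated to the component of the constant map. Composition with $\alpha$ preserves loop sums, and in $\Omega^pSO_k$ the loop sum is homotopic to the pointwise product. So the first factor represents $\pm\xi_1\circ J(\xi_2)$, and the third is treated in the same way. Applying Bott's formula to the middle factor, we get
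\[ d_*\sigma(\xi_1,\xi_2)=\pm\del\bigl(h(\xi_1)*h(\xi_2)\bigr)\pm\xi_1\circ J(\xi_2)\pm\xi_2\circ J(\xi_1)\in\pi_{p+q}SO_k. \]
This is the formula of \cite[Conjecture 3.1]{C-S-S}, except that we have not determined the relative signs of the three terms.

\medskip\noindent\textbf{2.}
The longer route in \cite{C-S-S} yields information which ours does not: it shows that the homotopy $17$-sphere associated to $\sigma(\xi,\xi)$ represents $[\eta\eta_4]\in\mathrm{coker}(J_{17})$. Its description of $d_*$ as a normal bundle also shows that the way in which $K$ is sliced into a family is immaterial. Indeed, the normal bundle of a homotopy $17$-sphere in $S^{28}$ does not depend on the embedding \cite{H-L-S}, so $d_*$ is non-zero on every class in $\pi_5\Diff_\del(D^{11})$ which gives the same homotopy sphere.

\end{document}
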